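# A short proof that the quenched variance of random intermittent maps is differentiable for all α < 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragičević and Leppänen proved that the variance in the quenched central limit theorem for random Liverani–Saussol–Vaienti maps is continuous under perturbation when the parameters are at most $\alpha<1/2$, and differentiable when $\alpha<1/5$. We give a short, self-contained proof of both statements. It yields differentiability for every $\alpha<1/2$. The key observation is that, on functions of mean zero, every transfer operator in the family decreases $\int_0^1\sqrt x\,|\varphi'|\,dx$ by at least a fixed multiple of $\int_0^1x|\varphi'|\,dx$.

## 1. Introduction

### Setting

The Liverani–Saussol–Vaienti map [LSV] with parameter $\gamma$ is
$$
T_\gamma(x)=\begin{cases}x\,(1+(2x)^\gamma),&0\le x\le 1/2,\\ 2x-1,&1/2<x\le1.\end{cases}
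$$
Let $L_\gamma$ be its transfer operator with respect to Lebesgue measure.

Let $\sigma$ be an invertible measure-preserving transformation of a probability space $(\Omega,\mathbb P)$. Let $\beta,\delta$ be measurable functions on $\Omega$ with $|\delta|\le1$. Suppose that for some $\varepsilon_0>0$, almost surely,
$$
\gamma_\varepsilon:=\beta+\varepsilon\delta\in(0,\alpha]\qquad\text{for all }|\varepsilon|<\varepsilon_0 .
$$
For functions $\varphi(\omega,x)=\varphi_\omega(x)$ in $L^1=L^1(\Omega\times(0,1])$, put
$$
(\mathcal L_\varepsilon\varphi)_{\sigma\omega}=L_{\gamma_\varepsilon(\omega)}\varphi_\omega,
\qquad
\langle u,\varphi\rangle=\mathbb E\int_0^1u_\omega\varphi_\omega\,dx .
$$
An *invariant density* is a fixed point $h_\varepsilon$ of $\mathcal L_\varepsilon$ whose fibres $h_{\varepsilon,\omega}$ are probability densities. Given a measurable observable $F(\omega,x)$, set
$$
m_\varepsilon(\omega)=\int_0^1F_\omega h_{\varepsilon,\omega}\,dx,\qquad f_\varepsilon=F-m_\varepsilon .
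$$
With $T^n_{\varepsilon,\omega}=T_{\gamma_\varepsilon(\sigma^{n-1}\omega)}\circ\dots\circ T_{\gamma_\varepsilon(\omega)}$, the quenched variance is
$$
\Sigma^2_\varepsilon=\langle f_\varepsilon^2,h_\varepsilon\rangle+2\sum_{n\ge1}\mathbb E\int_0^1 f_{\varepsilon,\omega}\,\big(f_{\varepsilon,\sigma^n\omega}\circ T^n_{\varepsilon,\omega}\big)\,h_{\varepsilon,\omega}\,dx. \tag{1}
$$
We drop the subscript $\varepsilon$ when $\varepsilon=0$. The pointwise derivative of $\mathcal L_\varepsilon$ at $0$ is
$$
(D\varphi)_{\sigma\omega}=\delta(\omega)\,\partial_\gamma L_\gamma\varphi_\omega\big|_{\gamma=\beta(\omega)} .
$$

**Theorem.** *Let $\alpha<1/2$. For each $|\varepsilon|<\varepsilon_0$ there is a unique invariant density $h_\varepsilon$.*

**(A)** *If $\operatorname{ess\,sup}_\omega\|F_\omega\|_{C^1}<\infty$, then (1) converges absolutely and $\varepsilon\mapsto\Sigma_\varepsilon^2$ is continuous at $0$.*

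**(B)** *If $\operatorname{ess\,sup}_\omega\|F_\omega\|_{C^2}<\infty$, then $\varepsilon\mapsto\Sigma^2_\varepsilon$ is differentiable at $0$, with derivative*
$$
\langle f^2,\dot h\rangle
+2\sum_{n\ge1}\big\langle f,\mathcal L^n(f\dot h-\dot m h)\big\rangle
+2\sum_{n,j\ge0}\big\langle f,\mathcal L^nD\mathcal L^j(fh)\big\rangle, \tag{2}
$$
*where $\dot h=\sum_{n\ge0}\mathcal L^nDh$ and $\dot m(\omega)=\int_0^1F_\omega\dot h_\omega\,dx$. All these series converge absolutely, and*
$$
\sum_{n,j\ge0}\|\mathcal L^nD\mathcal L^j(fh)\|_{L^1}<\infty. \tag{3}
$$

Replacing $\beta$ by $\gamma_\varepsilon$ gives the same conclusions at every $|\varepsilon|<\varepsilon_0$.

### Previous results

For a single map, linear response is due to Baladi–Todd [BT] and Korepanov [K]. Sélley [S] proved by inducing that the variance of a $C^2$ observable is a $C^1$ function of $\gamma\in(0,1/2)$. For random maps, Dragičević, González-Tokman and Sedro [DGS] proved existence, uniqueness, statistical stability and linear response for $h_\varepsilon$.

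The best previous result on (1) that we know of is due to Dragičević and Leppänen [DL]. They assume that $\sigma$ is ergodic, that $\delta\ge0$, and that the parameters are bounded away from $0$. They prove:

- continuity for $\alpha<1/2$;
- differentiability for $\alpha<1/5$;
- differentiability for $\alpha<(1+\eta)/5$ if $m=0$ and $|F_\omega(x)|\le Cx^\eta$, where $0\le\eta\le\alpha$.

They leave open whether (3) holds beyond $\alpha<1/5$. Formula (2) is theirs, with the factor $2$ from (1) restored in front of the two series. They also prove the quenched central limit theorem that gives (1) its meaning. That separate statement is neither used nor reproved here.

### What is new

The Theorem contains all three regularity results of [DL]. It extends differentiability and (3) to every $\alpha<1/2$. This is the natural range: for a single map with $1/2\le\gamma<1$, the central limit theorem with normalization $\sqrt n$ fails when $f(0)\ne0$ [G].

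The proof in [DL], which follows the scheme of [DH], rests on sharp polynomial memory loss (see [KL]) and on the stability and response theorems of [DGS]. It strengthens the response theorem by a rate, truncates the series at an $\varepsilon$-dependent time, and interpolates using second derivatives in $\gamma$. The proof below needs none of these steps and quotes no theorem from dynamics.

Here is the idea. A one-step inequality telescopes to show that $\sum_n\mathcal L^n$ costs a factor $x^{-\gamma}$ in a weighted norm. Differentiating in $\gamma$ gains a factor $x^\gamma|\log x|$, which cancels this cost on each fibre, up to the logarithm. Only two uncompensated sums remain, one to construct $h$ and one in (1). Together they cost at most $x^{-2\alpha}$, which is integrable when $\alpha<1/2$.

Several general devices are borrowed. Lemma 1 is a weighted form of the Lasota–Yorke computation [LY], and summing it is the Foster–Lyapunov drift argument [MT, Ch. 14]. Treating the cocycle as one operator follows [SR, CN]. Using the resolvent identity with a loss of regularity follows [GL]. The bound on $h$ in Corollary 3 is a version of the cone estimate in [LSV], and the formula for $\partial_\gamma L_\gamma$ appears in [BT].

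Constants $C$ may depend on $\alpha$, $F$ and the exponents $p,q$ below, but never on $\gamma$, $\varepsilon$ or $\omega$.

## 2. Three inequalities for one map

Fix $\gamma\in(0,1/2]$ and write $T=T_\gamma$, $L=L_\gamma$. Let $g=g_\gamma$ be the inverse of the left branch, so that
$$
L\varphi(x)=g'(x)\,\varphi(g(x))+\tfrac12\,\varphi\big(\tfrac{x+1}2\big).
$$
On the left branch, $T'(t)=1+(1+\gamma)(2t)^\gamma$. Hence
$$
\tfrac x2\le g(x)\le x,\qquad \tfrac25\le g'\le1,\qquad g''\le0,\qquad x|g''|+x^2|g'''|\le Cx^\gamma. \tag{4}
$$
Put $\kappa=1-1/\sqrt2$. By convexity,
$$
(1+y)^{p-1}\le(1+y)^{-1/2}\le1-\kappa y\qquad(0\le y\le1,\ p\le\tfrac12). \tag{5}
$$

Whenever we use $\varphi^{(k)}$, we assume that $\varphi^{(k-1)}$ is locally absolutely continuous on $(0,1]$. Define
$$
N_p(\varphi)=\int_0^1x^p|\varphi'|\,dx,\qquad M_p(\varphi)=\int_0^1x^{p+1}|\varphi''|\,dx .
$$
If $\int_0^1\varphi=0$ and $N_1(\varphi)<\infty$, then Fubini's theorem gives $\varphi(1)=\int_0^1t\varphi'(t)\,dt$. Therefore
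$$
|\varphi(x)|\le N_1(\varphi)+\int_x^1|\varphi'|. \tag{6}
$$
Integrating (6) gives the Hardy inequality
$$
\int_0^1x^{q-1}|\varphi|\,dx\le\frac2q\,N_q(\varphi)\qquad(0<q\le1). \tag{7}
$$

**Lemma 1.** *There is an absolute constant $c>0$ with the following property. Let $0<p\le1/2$, $\int_0^1\varphi=0$ and $N_p(\varphi)<\infty$. Then*
$$
N_{1/2}(L\varphi)\le N_{1/2}(\varphi)-c\,N_1(\varphi), \tag{a}
$$
$$
N_p(L\varphi)\le N_p(\varphi)-\kappa p\,N_{p+\gamma}(\varphi)+4N_1(\varphi). \tag{b}
$$
*If also $M_p(\varphi)<\infty$, then*
$$
M_p(L\varphi)\le M_p(\varphi)-\kappa\,M_{p+\gamma}(\varphi)+C\,N_{p+\gamma}(\varphi). \tag{c}
$$

*Proof.* We have $(L\varphi)'=L(\varphi'/T')+g''\cdot\varphi\circ g$. Change variables in the first term and apply (6) to the second. This gives
$$
N_p(L\varphi)\le\int_0^1w(t)|\varphi'(t)|\,dt+A\,N_1(\varphi), \tag{8}
$$
where
$$
A=\int_0^1x^p|g''|\,dx,\qquad w(t)=\frac{(Tt)^p}{T'(t)}+\int_{\{x:\,g(x)<t\}}x^p|g''|\,dx .
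$$
For $t>1/2$ we have $w(t)=\frac12(2t-1)^p+A$. For $t\le1/2$, integrate by parts using $|g''|=-g''$. The boundary term cancels $(Tt)^p/T'(t)$. Substituting $x=Tu$ and using (5), we get
$$
w(t)=p\int_0^t(Tu)^{p-1}\,du\le t^p-\kappa p\int_0^tu^{p-1}(2u)^\gamma\,du\qquad(t\le\tfrac12). \tag{9}
$$

(a) Take $p=1/2$ and put $b=(\sqrt2-1)/2$, so that $1/5<b<1/4$. Since $(2u)^\gamma\ge\sqrt{2u}$, (9) gives
$$
w(t)\le\sqrt t-bt \tag{10}
$$
for $t\le1/2$. Evaluating the definition of $w$ at $t=1/2$, on the left branch, we find
$$
A=w(\tfrac12)-\frac1{2+\gamma}\le\frac1{\sqrt2}-\frac b2-\frac25=b-c,\qquad c:=\frac b2-\frac1{10}>0 .
$$
Inequality (10) also holds for $t>1/2$, because there
$$
w(t)\le t/2+b\le\sqrt t-bt .
$$
The last inequality holds at $t=1/2$ and $t=1$ since $b<1/4$, and in between by concavity. Now (8) gives (a).

(b) We have $A\le\int_0^1|g''|\le1$, so $w(t)\le3/2\le3t$ for $t>1/2$. Together with (9) and $p+\gamma\le1$, this gives
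$$
w(t)\le t^p-\kappa p\,t^{p+\gamma}+3t\qquad(0<t\le1).
$$
Insert this in (8).

(c) We have
$$
(L\varphi)''=L\big(\varphi''/(T')^2\big)+3g'g''\cdot\varphi'\circ g+g'''\cdot\varphi\circ g .
$$
On both branches, $Tt\le tT'(t)$ and $T'(t)\ge1+t^\gamma$. So by (5),
$$
\frac{(Tt)^{p+1}}{T'(t)^2}\le t^{p+1}\,T'(t)^{p-1}\le t^{p+1}(1-\kappa t^\gamma).
$$
Thus the first term contributes at most $M_p(\varphi)-\kappa M_{p+\gamma}(\varphi)$ to $M_p(L\varphi)$. By (4) and (7), the other two contribute at most
$$
C\int_0^1\big(t^{p+\gamma}|\varphi'|+t^{p+\gamma-1}|\varphi|\big)\,dt\le C\,N_{p+\gamma}(\varphi). \qquad\blacksquare
$$

## 3. Summing the inequalities

For a function of $x$, put
$$
J_k\varphi(x)=\sum_{i=0}^kx^i|\varphi^{(i)}(x)|,\qquad |\varphi|_{k,p}=\int_0^1x^{p-1}J_k\varphi\,dx .
$$
Let $W^k_p$ be the Banach space of measurable functions of $(\omega,x)$ with
$$
\|\varphi\|_{k,p}:=\mathbb E\,|\varphi_\omega|_{k,p}<\infty .
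$$
We also use exponents that depend on $\omega$. For example, $\|\varphi\|_{k,p+\beta}=\mathbb E|\varphi_\omega|_{k,p+\beta(\omega)}$.

These norms decrease as the exponent increases, and they dominate the $L^1$ norm when the exponent is at most $1$. Multiplication by $u$ is bounded on $W^k_p$, with norm at most $C\operatorname{ess\,sup}_\omega\|u_\omega\|_{C^k}$.

Call $\varphi$ *centred* if $\int_0^1\varphi_\omega\,dx=0$ almost surely. The operator $\mathcal L_\varepsilon$ is a contraction of $L^1$ that preserves centred functions.

Let $\mathcal S$ be the span of the functions $1_E(\omega)u(x)$ with $E$ measurable, $u\in C^\infty[0,1]$ and $\int_0^1u=0$. It lies in $W^2_q$ for every $q>0$, and it is dense among the centred functions in $L^1$. It is also dense among the centred functions in $W^1_p$, for $0<p\le1$. To see this, approximate $\varphi'$ in $L^1(x^p\,dx\,d\mathbb P)$ by finite sums of products $1_Eu$ with $u$ smooth, take centred primitives, and use (7).

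**Proposition 2.** *Let $0<p\le1/2$ and $k\in\{1,2\}$. For every centred $\varphi\in W^k_p$,*
$$
\sum_{n\ge0}\|\mathcal L_\varepsilon^n\varphi\|_{k,p+\gamma_\varepsilon}\le C\|\varphi\|_{k,p}. \tag{11}
$$
*In particular, $R_\varepsilon:=\sum_{n\ge0}\mathcal L_\varepsilon^n$ maps the centred part of $W^k_p$ into $W^k_{p+\alpha}$, with norm bounded uniformly in $\varepsilon$. It satisfies $(I-\mathcal L_\varepsilon)R_\varepsilon\varphi=\varphi$. Moreover, $I-\mathcal L_\varepsilon$ is injective on the centred part of $L^1$.*

*Proof.* Put $\varphi_n=\mathcal L^n_\varepsilon\varphi$. Apply Lemma 1 to $(\varphi_n)_\omega$ with $\gamma=\gamma_\varepsilon(\omega)$, and take expectations. Since $\sigma$ preserves $\mathbb P$, the three inequalities telescope in $n$:
$$
\begin{aligned}
c\sum_n\mathbb EN_1(\varphi_n)&\le\mathbb EN_{1/2}(\varphi),\\
\kappa p\sum_n\mathbb EN_{p+\gamma_\varepsilon}(\varphi_n)&\le\mathbb EN_p(\varphi)+4\sum_n\mathbb EN_1(\varphi_n),\\
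\kappa\sum_n\mathbb EM_{p+\gamma_\varepsilon}(\varphi_n)&\le\mathbb EM_p(\varphi)+C\sum_n\mathbb EN_{p+\gamma_\varepsilon}(\varphi_n)\qquad(\text{if }k=2).
\end{aligned}
$$
Together with (7) and $N_{1/2}\le N_p$, this proves (11) and the statements about $R_\varepsilon$.

In particular, $\mathcal L_\varepsilon^n\varphi\to0$ in $L^1$ for $\varphi\in\mathcal S$. By density and contraction, the same holds for every centred $\varphi\in L^1$. So the only centred fixed point is $0$. $\blacksquare$

**Corollary 3.** *The function*
$$
h_\varepsilon=1+R_\varepsilon(\mathcal L_\varepsilon1-1) \tag{12}
$$
*is the unique invariant density. It belongs to $W^2_q$ for every $q>\alpha$, and $|h_{\varepsilon,\omega}|_{1,1/2}\le C$ almost surely.*

*Proof.* Since $L_\gamma1-1=g'-\frac12$, (4) shows that the centred function $\mathcal L_\varepsilon1-1$ lies in $W^2_p$ for every $p>0$. By Proposition 2, (12) defines an element of $W^2_q$ for every $q>\alpha$. The series telescopes, so $h_\varepsilon=\lim_n\mathcal L_\varepsilon^n1$ in $L^1$. Thus $h_\varepsilon$ is an invariant density. It is unique by the injectivity in Proposition 2.

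For the last bound, let $\mathcal K$ be the set of nonincreasing probability densities $u$ with $\int_0^xu\le4x^{1-\alpha}$ for all $x$. It contains $1$ and is closed in $L^1(0,1)$. We claim that $L_\gamma\mathcal K\subset\mathcal K$ for $\gamma\le\alpha$. Monotonicity is preserved because $g''\le0$. Also $u\le2$ on $(1/2,1]$, and $x-g(x)=g(x)(2g(x))^\gamma\ge x^{1+\alpha}/2$. Therefore
$$
\int_0^xL_\gamma u\le4g(x)^{1-\alpha}+x\le4x^{1-\alpha}\Big(1-\frac{1-\alpha}2\,x^\alpha\Big)+x\le4x^{1-\alpha},
$$
which proves the claim.

Hence $u=h_{\varepsilon,\omega}$ lies in $\mathcal K$ almost surely, and so $u(x)\le4x^{-\alpha}$. By monotonicity and Fubini's theorem, $N_{1/2}(u)\le\frac12\int_0^1x^{-1/2}u\,dx$. Thus $|u|_{1,1/2}\le6/(\frac12-\alpha)$. $\blacksquare$

## 4. Differentiating in the parameter

**Lemma 4.** *Let $0<q<p\le1/2$ and $\psi\in W^2_{q+\beta}$. Then $\|D\psi\|_{1,p}\le C\|\psi\|_{2,q+\beta}$, and*
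$$
\varepsilon^{-1}(\mathcal L_\varepsilon-\mathcal L)\psi\to D\psi\quad\text{in }W^1_p\qquad(\varepsilon\to0).
$$
*In particular, $D\psi$ is centred.*

*Proof.* Fix $\omega$, and for now write $\psi,\beta$ for $\psi_\omega,\beta(\omega)$. Differentiating $T_\gamma(g_\gamma(x))=x$ gives $\partial_\gamma g=-v\circ g$, where
$$
v(t)=\frac{t(2t)^\gamma\log(2t)}{1+(1+\gamma)(2t)^\gamma},\qquad J_2v(t)\le Ct^{1+\gamma}(1+|\log t|).
$$
Consequently $\partial_\gamma L_\gamma\psi=-\big((v\psi)\circ g\big)'$. By (4) and the product rule, with $t=g(x)$,
$$
J_1(\partial_\gamma L_\gamma\psi)(x)\le Ct^{-1}J_2(v\psi)(t)\le Ct^\gamma(1+|\log t|)\,J_2\psi(t).
$$
Restrict to $\gamma\in(0,1/2]$ with $|\gamma-\beta|\le(p-q)/2$. Then $t^{p+\gamma}(1+|\log t|)\le Ct^{q+\beta}$, and so
$$
\int_0^rx^{p-1}J_1(\partial_\gamma L_\gamma\psi)\,dx\le C\int_0^rt^{q+\beta-1}J_2\psi\,dt\qquad(0<r\le1). \tag{13}
$$

Next, $\gamma\mapsto\partial_\gamma L_\gamma\psi$ is continuous in the norm $|\cdot|_{1,p}$. By (13), the contribution of $(0,r)$ tends to $0$ with $r$, uniformly in $\gamma$. On $[r,1]$, the function $\partial_\gamma L_\gamma\psi$ and its $x$-derivative are linear combinations of $\psi^{(i)}\circ g_\gamma$, $i\le2$, with coefficients smooth in $(\gamma,x)$. Each $\psi^{(i)}\circ g_\gamma$ is continuous in $\gamma$ as an element of $L^1[r,1]$: approximate $\psi^{(i)}$ in $L^1[r/2,1/2]$ by continuous functions and use $g'\ge2/5$.

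The pointwise identity $L_\gamma\psi-L_\beta\psi=\int_\beta^\gamma\partial_sL_s\psi\,ds$ therefore holds in the norm $|\cdot|_{1,p}$, and
$$
\varepsilon^{-1}(L_{\beta+\varepsilon\delta}-L_\beta)\psi\to\delta\,\partial_\gamma L_\gamma\psi\big|_{\gamma=\beta}
$$
in this norm. By (13) with $r=1$, both sides have norm at most $C|\psi|_{2,q+\beta}$ when $|\varepsilon|\le(p-q)/2$. Dominated convergence in $\omega$ and the invariance of $\mathbb P$ finish the proof. $\blacksquare$

**Proposition 5.** *Let $0<p\le1/2$, and let $\varphi_\varepsilon,\varphi\in W^1_p$ be centred.*

**(i)** *If $\varphi_\varepsilon\to\varphi$ in $W^1_p$, then $R_\varepsilon\varphi_\varepsilon\to R\varphi$ in $W^1_{p+\alpha}$.*

**(ii)** *If $\varepsilon^{-1}(\varphi_\varepsilon-\varphi)\to\dot\varphi$ in $W^1_p$, and $\varphi\in W^2_q$ for some $q\in(0,p)$, then*
$$
\varepsilon^{-1}(R_\varepsilon\varphi_\varepsilon-R\varphi)\to R(\dot\varphi+DR\varphi)\quad\text{in }W^1_{p+\alpha}.
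$$

*Proof.* Suppose first that $\varphi\in W^2_q$ with $0<q<p$. By (11), $R\varphi\in W^2_{q+\beta}$, which is exactly the hypothesis of Lemma 4. For small $\varepsilon$ we have
$$
R_\varepsilon\varphi-R\varphi=R_\varepsilon(\mathcal L_\varepsilon-\mathcal L)R\varphi, \tag{14}
$$
since both sides are centred and have the same image under $I-\mathcal L_\varepsilon$. By Lemma 4 and Proposition 2, the right side is $O(\varepsilon)$ in $W^1_{p+\alpha}$.

Thus $R_\varepsilon\varphi\to R\varphi$ for all $\varphi$ in the dense set $\mathcal S$. The operators $R_\varepsilon$ are uniformly bounded, so (i) follows.

For (ii), use (14) to write
$$
\frac{R_\varepsilon\varphi_\varepsilon-R\varphi}{\varepsilon}
=R_\varepsilon\Big[\frac{\varphi_\varepsilon-\varphi}{\varepsilon}+\frac{\mathcal L_\varepsilon-\mathcal L}{\varepsilon}R\varphi\Big].
$$
By Lemma 4, the bracket converges to $\dot\varphi+DR\varphi$ in $W^1_p$. Now apply (i). $\blacksquare$

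## 5. Proof of the Theorem

Corollary 3 gives existence and uniqueness of $h_\varepsilon$. Assume that $\operatorname{ess\,sup}_\omega\|F_\omega\|_{C^1}<\infty$.

**Step 1: the density.** Apply Proposition 5(ii) to $\mathcal L_\varepsilon1-1$ with $p=\frac12-\alpha>0$. This family has derivative $D1$ in $W^1_p$ by Lemma 4, and $\mathcal L1-1\in W^2_q$ for every $q>0$. By (12),
$$
\frac{h_\varepsilon-h}\varepsilon\to R\big(D1+D(h-1)\big)=RDh=\dot h\quad\text{in }W^1_{1/2}. \tag{15}
$$
Since $F$ is bounded, it follows that $\varepsilon^{-1}(m_\varepsilon-m)\to\dot m$ in $L^1(\mathbb P)$.

**Step 2: the centred product.** Put $\varphi_\varepsilon=f_\varepsilon h_\varepsilon$, a centred element of $W^1_{1/2}$, and let $\dot\varphi=f\dot h-\dot mh$. Then
$$
\frac{\varphi_\varepsilon-\varphi}{\varepsilon}-\dot\varphi
=f_\varepsilon\Big(\frac{h_\varepsilon-h}\varepsilon-\dot h\Big)-(m_\varepsilon-m)\dot h-\Big(\frac{m_\varepsilon-m}\varepsilon-\dot m\Big)h .
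$$
Each term on the right tends to $0$ in $W^1_{1/2}$:

- The first does by (15), since the fibres of $f_\varepsilon$ are uniformly bounded in $C^1$.
- The second does by dominated convergence, since $m_\varepsilon-m$ is uniformly bounded and tends to $0$ in probability.
- The third does by Step 1 and the bound $|h_\omega|_{1,1/2}\le C$.

So $\varphi_\varepsilon$ is differentiable at $0$ in $W^1_{1/2}$, with derivative $\dot\varphi$.

**Step 3: the variance.** By duality and the invariance of $\mathbb P$, the $n$-th term of the series in (1) equals $\langle f_\varepsilon,\mathcal L_\varepsilon^n\varphi_\varepsilon\rangle$. Since $\frac12+\alpha<1$, the space $W^1_{1/2+\alpha}$ embeds in $L^1$, so the series converges absolutely by (11). Against a centred function we may replace $f_\varepsilon$ by $F$. Hence
$$
\Sigma^2_\varepsilon=\langle F,\,2R_\varepsilon\varphi_\varepsilon-\varphi_\varepsilon\rangle .
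$$
Proposition 5(i) with $p=1/2$ now proves (A).

Suppose in addition that $\operatorname{ess\,sup}_\omega\|F_\omega\|_{C^2}<\infty$, and fix $q\in(\alpha,1/2)$. By Corollary 3, $\varphi=fh\in W^2_q$. Proposition 5(ii) with $p=1/2$ shows that $\Sigma_\varepsilon^2$ is differentiable at $0$, with derivative
$$
\langle F,\,2R\dot\varphi-\dot\varphi+2RDR\varphi\rangle. \tag{16}
$$
Using (11), then Lemma 4, then (11) again, we obtain
$$
\sum_{n,j\ge0}\|\mathcal L^nD\mathcal L^j\varphi\|_{L^1}
\le C\sum_{j\ge0}\|D\mathcal L^j\varphi\|_{1,1/2}
\le C\sum_{j\ge0}\|\mathcal L^j\varphi\|_{2,q+\beta}
\le C\|\varphi\|_{2,q}.
$$
This proves (3) and justifies expanding $RDR\varphi$ as a double series. The series for $\dot h$ and $R\dot\varphi$ converge absolutely by (11).

Finally, replace $F$ by $f$ in (16), and note that $\langle f,\dot\varphi\rangle=\langle f^2,\dot h\rangle$ because $fh$ is centred. This gives (2) and completes the proof of (B). $\blacksquare$
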